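\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{The index of the critical catenoid by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Devyver's theorem: apart from the flat
disks, the least index of an orientable free boundary minimal surface in
the unit ball of $\R^3$ is $4$, and the critical catenoid realizes it. The
upper bound for the catenoid is deduced from its stability with fixed
boundary, by completing squares.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

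Since the work of A. Fraser and R. Schoen \cite{FS1}, \cite{FS2}, free
boundary minimal surfaces of the unit ball $\B^3$ have been studied side by
side with closed minimal surfaces of $S^3$. In this comparison the flat
disk plays the part of the equator, and the {\em critical catenoid} that of
the Clifford torus. F. Urbano \cite{U} showed that, after the equator, the
Clifford torus has the least Morse index among closed orientable minimal
surfaces of $S^3$. In the ball, few indices are known exactly (see
\cite{KS} for a recent account and for new cases), and the basic result is
the following theorem of B. Devyver \cite[Theorem 1.1]{D}. The purpose of
this article is to give it a simpler proof.

\begin{Thm}\label{main}
Let $\Sigma$ be an orientable free boundary minimal surface in $\B^3$. If
$\Sigma$ is a flat disk through the origin, its index is $1$. In all other
cases its index is at least $4$. If $\Sigma$ is the critical catenoid, its
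index is equal to $4$.
\end{Thm}

The main difficulty is the upper bound for the catenoid, of which we know
four proofs. The first three were found independently. Devyver \cite{D} and
H. Tran \cite{T} solve the Dirichlet problem for the Jacobi operator by the
Fredholm alternative, and then study a Steklov problem for this operator.
G. Smith and D. Zhou \cite{SZ} count its negative Robin eigenvalues by
comparing solutions of Riccati equations. Later, V. Medvedev \cite{M}
combined V. Lima's comparison \cite{L} between the area and energy indices
with a bound for the energy index in terms of the Steklov spectrum of the
Laplacian. The same question in hyperbolic space has recently been settled
by I. Dorofeev and A. Pigazzini \cite{DP}, following \cite{P}. They treat
the Fourier modes of order $0$, $1$ and $n\geq2$ respectively by min-max,
by Sturm's oscillation theorem applied to the Jacobi fields of rotations,
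and by a Riccati comparison.

We also separate variables. Our observation is that {\em the mode of order
$1$ with free boundary reduces to the mode of order $0$ with fixed
boundary}. If $Q_n$ denotes the second variation in the mode of order $n$,
and $s$ is the conformal coordinate along the axis, then
$$Q_1(F'\cosh s)=2\,Q_0(F)+\int\Big(F''\cosh s+\frac{2F}{\cosh s}\Big)^2ds$$
for every function $F(s)$ that vanishes on the boundary. Hence both low
modes are controlled by one classical inequality, the stability of the
critical catenoid with fixed boundary, whose short proof we include. In the
remaining modes the integrand becomes non-negative after completing a
square. As a result, we solve no boundary value problem and no eigenvalue
problem, we use no oscillation or comparison theorem, and we need only one
Jacobi field. Given the second variation formula, the whole of Theorem
\ref{main} follows from integration by parts and Parseval's identity.

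\begin{Rem}
Several ingredients are borrowed. Identity \eqref{square} is the classical
identity of Jacobi and Picone, which also underlies \cite[Lemma 5.3]{D}.
The stability of the catenoid with fixed boundary goes back to Lindel\"of;
see \cite{BSE} and \cite[Section 3.2]{D}. Imposing two Dirichlet conditions
on the mode of order $0$ is the device used in \cite{DP}. Our use of
$\cosh s$ for the high modes is a quadratic form version of \cite[Lemma
2.1]{SZ}, and has a hyperbolic counterpart in \cite{P}. The test functions
for the lower bound are those of Devyver and Fraser \cite[Section 6]{D}; we
only shorten their argument and remove its appeal to unique continuation.
The displayed identity is an instance of the classical reciprocity between
Neumann and Dirichlet problems in one variable, but we have not seen it
applied to this problem.
\end{Rem}

Section 2 contains the definitions. In Section 3 we write the second
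variation of the critical catenoid in coordinates, and in Section 4 we
bound its index from above (Theorem \ref{upper}). In Section 5 we prove the
lower bound (Proposition \ref{lower}), treat the disk, and conclude.

\section{The index of a free boundary minimal surface}

As in \cite{D}, a free boundary minimal surface in the closed unit ball
$\B^3$ is a compact, smoothly embedded minimal surface $\Sigma\subset\B^3$
whose boundary lies in the unit sphere, and which meets the sphere
orthogonally there. Thus the position vector $X$ is harmonic on $\Sigma$,
and is equal to the exterior unit conormal $\nu$ along $\partial\Sigma$. We
assume that $\Sigma$ is orientable, with unit normal $N$ and second
fundamental form $A$. The second variation of area in the direction $uN$ is
$$Q(u)=\int_\Sigma\big(|\nabla u|^2-|A|^2u^2\big)-\int_{\partial\Sigma}u^2,
\qquad u\in C^\infty(\Sigma),$$
and the {\em index} of $\Sigma$ is the largest dimension of a subspace of
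$C^\infty(\Sigma)$ on which $Q$ is negative definite. All functions are
real-valued.

To prove that the index is at most $k$, it suffices to find $k$ linear
forms on $C^\infty(\Sigma)$ such that $Q\geq0$ on their common kernel.
Indeed, every subspace of dimension $k+1$ contains a non-zero element of
that kernel.

\section{Second variation of the critical catenoid}

\subsection{Conformal coordinates}

Let $T$ be the positive root of $T\tanh T=1$, and let
$\rho=1/(T\cosh T)$. The critical catenoid is parametrized by
$$X(s,\theta)=\rho\,(\cosh s\cos\theta,\ \cosh s\sin\theta,\ s),\qquad
s\in[-T,T],\quad\theta\in\R/2\pi\mathbb{Z}.$$
Its metric is $\rho^2\cosh^2s\,(ds^2+d\theta^2)$, and
$|A|^2=2/(\rho^2\cosh^4s)$. On both boundary circles the length element is
$\rho\cosh T\,d\theta=\tanh T\,d\theta$. Since $\tanh$ is odd, this gives
\begin{equation}\label{Qcat}
Q(u)=\int_0^{2\pi}\left\{\int_{-T}^T\Big(u_s^2+u_\theta^2
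-\frac{2u^2}{\cosh^2s}\Big)ds-\Big[u^2\tanh s\Big]_{s=-T}^{s=T}\right\}d\theta.
\end{equation}

\subsection{Fourier modes}

Expand a smooth function $u$ as
$$u(s,\theta)=a_0(s)+\sum_{n\geq1}\big(a_n(s)\cos n\theta+b_n(s)\sin n\theta\big).$$
The coefficients are smooth on $[-T,T]$. Apply Parseval's identity to $u$,
$u_s$ and $u_\theta$ on each circle $\{s=\mathrm{const}\}$. The three
resulting series have non-negative terms, so they can be integrated term by
term in $s$, and \eqref{Qcat} becomes
\begin{equation}\label{split}
Q(u)=2\pi\,Q_0(a_0)+\pi\sum_{n\geq1}\big(Q_n(a_n)+Q_n(b_n)\big),
\end{equation}
where
$$Q_n(f)=\int_{-T}^T\left((f')^2+\Big(n^2-\frac{2}{\cosh^2s}\Big)f^2\right)ds
-\Big[f^2\tanh s\Big]_{-T}^{T}.$$

\section{An upper bound for the critical catenoid}

This section is devoted to the following statement.

\begin{Thm}\label{upper}
The critical catenoid has index at most $4$.
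\end{Thm}

We will make every term of \eqref{split} non-negative by imposing two
linear conditions on $a_0$, one on $a_1$ and one on $b_1$.

\subsection{Three squares}

\begin{Lem}\label{modes}
Let $f\in C^\infty([-T,T])$. Then $Q_n(f)\geq0$ in each of the following
cases:
\begin{enumerate}
\item[(i)] $n=0$ and $f(-T)=f(T)=0$;
\item[(ii)] $n\geq2$;
\item[(iii)] $n=1$ and $\displaystyle\int_{-T}^T\frac{f(s)}{\cosh s}\,ds=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Wherever a smooth function $h$ is positive, expanding the right-hand side
shows that
\begin{equation}\label{square}
(f')^2+\frac{h''}{h}f^2=\Big(f'-\frac{h'}{h}f\Big)^2+\Big(\frac{h'}{h}f^2\Big)'.
\end{equation}

(i) Take for $h$ the Jacobi field of dilations, $\xi=1-s\tanh s$. It is
positive on $(-T,T)$, and
$$\xi'=-\tanh s-\frac{s}{\cosh^2s},\qquad \xi''=-\frac{2\xi}{\cosh^2s}.$$
The zeros of $\xi$ at $\pm T$ are simple and $f(\pm T)=0$, so $f^2\xi'/\xi$
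tends to $0$ at both ends. Integrating \eqref{square} over $(-T,T)$, we
obtain
$$Q_0(f)=\int_{-T}^T\Big(f'-\frac{\xi'}{\xi}f\Big)^2ds\geq0.$$

(ii) Take $h=\cosh s$. The last term of \eqref{square} now integrates to
$[f^2\tanh s]_{-T}^T$, which cancels the boundary term of $Q_n$. Hence, for
every $n$ and every $f$,
\begin{equation}\label{noboundary}
Q_n(f)=\int_{-T}^T\left((f'-f\tanh s)^2
+\Big(n^2-1-\frac{2}{\cosh^2s}\Big)f^2\right)ds.
\end{equation}
If $n\geq2$, the factor in front of $f^2$ is at least $4-1-2>0$.

(iii) Let $F(s)=\int_{-T}^s f(t)/\cosh t\,dt$, so that $F(\pm T)=0$ by
assumption. We have $f=F'\cosh s$ and $f'-f\tanh s=F''\cosh s$, and
\eqref{noboundary} reads
$$Q_1(f)=\int_{-T}^T\big((F'')^2\cosh^2s-2(F')^2\big)\,ds.$$
Since $\int_{-T}^TFF''\,ds=-\int_{-T}^T(F')^2\,ds$, it follows that
\begin{align*}
0\leq\int_{-T}^T\Big(F''\cosh s+\frac{2F}{\cosh s}\Big)^2ds
&=\int_{-T}^T\Big((F'')^2\cosh^2s-4(F')^2+\frac{4F^2}{\cosh^2s}\Big)ds\\
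&=Q_1(f)-2\,Q_0(F).
\end{align*}
By (i) we have $Q_0(F)\geq0$, and therefore $Q_1(f)\geq0$.
\end{proof}

\begin{Rem}
Nothing is lost in (iii). For $F=-\xi$ both inequalities are equalities,
and $f=\sinh s+s/\cosh s$. This is the profile of the Jacobi fields of the
rotations that tilt the axis. These fields are an input in \cite{D} and
\cite{SZ}; here they appear only as the case of equality.
\end{Rem}

\subsection{Four linear conditions}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $u$ satisfies the four linear conditions
$$a_0(-T)=a_0(T)=\int_{-T}^T\frac{a_1(s)}{\cosh s}\,ds
=\int_{-T}^T\frac{b_1(s)}{\cosh s}\,ds=0.$$
By Lemma \ref{modes}, every term of \eqref{split} is non-negative, so
$Q(u)\geq0$. By the last paragraph of Section 2, the index is at most $4$.
\end{proof}

\section{The lower bound and the flat disk}

We return to an arbitrary orientable free boundary minimal surface $\Sigma$
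in $\B^3$.

\subsection{Affine functions}

\begin{Pro}\label{lower}
If $A$ does not vanish identically, then $\Sigma$ has index at least $4$.
\end{Pro}

\begin{proof}
For $(c,v)\in\R\times\R^3$, let $u=c+\langle X,v\rangle$. This function is
harmonic, and $\partial_\nu u=\langle X,v\rangle=u-c$ on $\partial\Sigma$.
Green's formula gives
$$\int_{\partial\Sigma}(u-c)=0,\qquad
\int_\Sigma|\nabla u|^2=\int_{\partial\Sigma}u(u-c).$$
Consequently,
$$Q(u)=-c^2\,\mathrm{Length}(\partial\Sigma)-\int_\Sigma|A|^2u^2\leq0.$$
Suppose that $Q(u)=0$. Then $u$ vanishes on the non-empty open set
$U=\{A\neq0\}$. If $v\neq0$, this places $U$ in a plane, so that $A=0$ on
$U$, which is absurd. Hence $v=0$, and then $c=0$. We have shown that
$Q(u)<0$ whenever $(c,v)\neq(0,0)$. The functions $u$ therefore form a
space of dimension $4$ on which $Q$ is negative definite.
\end{proof}

\subsection{The flat case}

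\begin{Pro}\label{disk}
If $A$ vanishes identically, then $\Sigma$ is a flat disk through the
origin, and its index is $1$.
\end{Pro}

\begin{proof}
Each component of $\Sigma$ is a compact domain of a plane $P$ with boundary
in the unit sphere, so it is the disk $P\cap\B^3$. Along its boundary
$X=\nu$ is tangent to $P$, so $P$ contains the origin. As $\Sigma$ is
embedded, there is only one component.

Since $Q(1)=-2\pi$, the index is at least $1$. Now let $u$ satisfy the
single condition $\int_{\partial\Sigma}u=0$. In polar coordinates, let
$w(r,\theta)$ be $u(r,\theta)$ minus its mean over $\theta$. Then $w=0$ at
$r=0$, and $w=u$ at $r=1$. On each circle,
$\int ww_r\,d\theta=\int wu_r\,d\theta$ because $w$ has mean zero, and
$\int w^2\,d\theta\leq\int u_\theta^2\,d\theta$ by Parseval's identity.
Thus
\begin{align*}
\int_{\partial\Sigma}u^2=\int_0^1\!\!\int_0^{2\pi}2wu_r\,d\theta\,dr
&\leq\int_0^1\!\!\int_0^{2\pi}\Big(ru_r^2+\frac{w^2}{r}\Big)d\theta\,dr\\
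&\leq\int_0^1\!\!\int_0^{2\pi}\Big(ru_r^2+\frac{u_\theta^2}{r}\Big)d\theta\,dr
=\int_\Sigma|\nabla u|^2.
\end{align*}
This says that $Q(u)\geq0$, so the index is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions follow from Propositions \ref{disk} and
\ref{lower}. The critical catenoid has $A\neq0$, so its index is at least
$4$ by Proposition \ref{lower}, and at most $4$ by Theorem \ref{upper}.
\end{proof}

\end{document}
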